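\documentclass[leqno,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hatmu}{\widehat{\mu}}
\newcommand{\Tmd}{\mathcal{T}_{m,d}}
\newcommand{\hatTmd}{\widehat{\mathcal{T}}_{m,d}}
\newcommand{\TmdZ}{\mathcal{T}_{m,d}^{(Z)}}
\newcommand{\convd}{\overset{\mathcal{D}}{\Longrightarrow}}

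\begin{document}

\title{A short proof of the Gumbel limit for sequential change point detection in high dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"osmann, Stoehr, Heiny and Dette proposed an online detector for mean changes in a high dimensional time series with temporal and spatial dependence, and showed that its null distribution is asymptotically Gumbel.
We give a short proof of this theorem.
Lindeberg's method reduces the detector to the largest range among correlated Brownian motions, and two applications of It\^o's formula remove the correlations.
The second step is a Berman-type inequality which holds for an arbitrary rare event in path space.
Apart from textbook probability, only Feller's formula for the range of a single Brownian motion is used.
The argument needs neither exponential moments nor a lower bound on the growth of the dimension, and spatial correlations at distance $k$ may be of order $o(1/\log k)$ instead of $o(1/\log^2 k)$.
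\end{abstract}

\section{Introduction}\label{sec:intro}

When many data streams are monitored at once, it is natural to raise an alarm as soon as one of the component-wise detectors becomes large.
To calibrate this rule, one needs the null distribution of a maximum over time and over a growing number of dependent components.
For retrospective CUSUM tests, \citet{Jirak2015} proved that such a maximum is asymptotically Gumbel.
\citet{GSHD} obtained an online counterpart in the framework of \citet{Chu1996}, where monitoring starts after a stable training sample.
This is their main result, Theorem~3.6.\footnote{Statements of that paper are numbered as in its four-author version on arXiv.}

Their proof passes through a chain of approximations.
Short time windows are removed by a Nagaev inequality, because the Gaussian approximation theorem of \citet{ZhangCheng2018}, which is applied next, requires variances bounded away from zero.
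A Gaussian comparison inequality then replaces the long-run correlation matrix by a band matrix, an anti-concentration inequality permits the passage to continuous time, and the short windows are put back.
The resulting maximum of Brownian ranges is treated by the Chen--Stein method, a bivariate tail estimate and the von Mises criterion.

Here we prove the theorem in two steps, which use none of these tools.
The first step concerns correlated Brownian motions $W_1,\dots,W_d$ and a set $A$ of paths.
The conditional probabilities of the events $\{W_h\notin A\}$ are martingales.
Their product starts at the probability that $d$ \emph{independent} paths avoid $A$, and it ends at the indicator that the $d$ \emph{correlated} paths avoid $A$.
It\^o's formula gives the drift of this product, and a second application of the formula bounds it.
The bound depends on $A$ only through its probability, so the joint behavior of several ranges never has to be studied.

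The second step replaces the data by Gaussian variables.
As the goal is weak convergence, it suffices to compare expectations of smooth functions.
Coordinates with small variance do no harm in such a comparison, and no windows have to be removed.
Moreover, all smoothing takes place on a logarithmic scale, so Lindeberg's method with a few long blocks and crude moment bounds is enough.

Section~\ref{sec:detector} recalls the detector, and Section~\ref{sec:main} states the results.
They are proved in Appendix~\ref{sec:proofs}, and the two classical results quoted there are recorded in Appendix~\ref{sec:aux}.
We first describe where the ideas come from.

\bigskip
\noindent{\bf Related literature - the two ingredients of the proof}

\medskip
\noindent{\bf (A) Extremes under Gaussian dependence.}
The model for Theorem~\ref{thm:comparison} is the normal comparison inequality of \citet{Berman1964}; see \citet{Piterbarg1996} for extensions.
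Its application, by separating close from distant pairs, is classical [see Chapter~4 of \citet{LLR1983}].
The device of applying It\^o's formula to a product of powers of two martingales is due to \citet{Neveu1976}, who used it to prove the hypercontractivity theorem of \citet{Nelson1973}.
Our modification is to take the exponent slightly below its critical value and to keep the drift term.
Hypercontractivity has been applied to Gaussian maxima before, for instance by \citet{Tanguy2015}.
Close in spirit are also \citet{SlyHeyde2008} and \citet{BaiDueker2025}, who study large values of general transformations of stationary Gaussian sequences.

\medskip
\noindent{\bf (B) Gaussian approximation.}
The techniques in this step are known, and the point is how little of them is needed.
Lindeberg's method was combined with a smooth maximum by \citet{Chatterjee2005}, and the smooth maximum is central to \citet{CCK2013}.
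Conditioning on finitely many innovations and blocking are standard under the dependence measure of \citet{Wu2005}; see \citet{ZhangWu2017} and \citet{ZhangCheng2018}.
In the retrospective problem, \citet{Jirak2015} already works with finitely many moments and notes that the dimension may grow arbitrarily slowly.
Recently, \citet{Bastian2026} derived a Gaussian approximation for a different, open-end detector.
They assume i.i.d.\ sub-Gaussian error vectors and use simulated critical values, so their result does not contain the theorem considered here.

\section{The sequential detector}\label{sec:detector}

We observe vectors $\bm X_t=(X_{t,1},\dots,X_{t,d})^\top$, of which the first $m$ form the training sample.
Monitoring ends at time $N=m+\lfloor Tm\rfloor$, where $T>0$ is fixed, and the null hypothesis is
\[
H_0:\ \E[\bm X_1]=\dots=\E[\bm X_N].
\]
Let $\hatmu_i^j(h)$ be the average of $X_{i,h},\dots,X_{j,h}$, and let $\sigma_h^2$ be the long-run variance of component $h$.
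Building on \citet{GKD2021}, \citet{GSHD} study the statistic
\begin{equation}\label{eq:T}
\Tmd=\max_{h=1}^d\ \max_{k=1}^{\lfloor Tm\rfloor}\ \max_{j=0}^{k-1}\
\frac{k-j}{(1+k/m)\sqrt m\,\sigma_h}\Big|\hatmu_{m+j+1}^{m+k}(h)-\hatmu_1^{m+j}(h)\Big|.
\end{equation}
Since $(k-j)\big(\hatmu_{m+j+1}^{m+k}-\hatmu_1^{m+j}\big)=(m+k)\big(\hatmu_1^{m+k}-\hatmu_1^{m+j}\big)$, this is the largest range of a standardized running mean:
\begin{equation}\label{eq:range}
\Tmd=\max_{h=1}^d\ \max_{m\le j,k\le N}\ \frac{\sqrt m}{\sigma_h}\Big(\hatmu_1^{k}(h)-\hatmu_1^{j}(h)\Big).
\end{equation}

\section{Main results}\label{sec:main}

The model is that of \citet{GSHD}, namely
\[
X_{t,h}=\mu_{t,h}+e_{t,h},\qquad e_{t,h}=g_h(\varepsilon_t,\varepsilon_{t-1},\dots),\qquad t\in\Z,\ h\in\N,
\]
with constants $\mu_{t,h}$, i.i.d.\ innovations $\varepsilon_t$, measurable functions $g_h$ and $\E[e_{t,h}]=0$.
Let $e'_{t,h}$ be obtained from $e_{t,h}$ by replacing $\varepsilon_0$ with an independent copy, and put
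$\vartheta_{t,h,p}=\|e_{t,h}-e'_{t,h}\|_p$.
With $\phi_{s,h,i}=\Cov(e_{0,h},e_{s,i})$, the long-run variances and correlations are
\[
\sigma_h^2=\sum_{s\in\Z}\phi_{s,h,h},\qquad
\rho_{h,i}=\frac1{\sigma_h\sigma_i}\sum_{s\in\Z}\phi_{s,h,i}.
\]

\begin{assump}[Dimension]\label{ass:dim}
For some constants $D,C_D>0$ we have $d\le C_Dm^D$.
\end{assump}

\begin{assump}[Temporal dependence]\label{ass:time}
For some $p>2D+4$, $\beta\in[0,1)$ and $C_\vartheta,c_\sigma>0$, the bounds $\vartheta_{t,h,p}\le C_\vartheta\beta^t$ and $\sigma_h\ge c_\sigma$ hold for all $t\ge0$ and $h\in\N$.
\end{assump}

\begin{assump}[Spatial dependence]\label{ass:space}
We have $\sup_{h\ne i}|\rho_{h,i}|\le\rho_+<1$, and for some sequence $r_k\to0$,
\[
|\rho_{h,i}|\le \frac{r_{|h-i|}}{\log|h-i|}\qquad\text{if } |h-i|\ge2.
\]
\end{assump}

These conditions follow from Assumptions 3.1--3.4 of \citet{GSHD}.
That paper requires in addition $d\ge m^{1/C_D}$ and a bound on exponential moments, and it has $\log^2|h-i|$ in place of $\log|h-i|$.

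\subsection{Extremes of correlated Brownian motions}

In this subsection, $(W_1,\dots,W_d)^\top$ is a Brownian motion on $[0,1]$ with standard components and an arbitrary, possibly singular, correlation matrix $(\rho_{h,i})$.
The following inequality accounts for all of the spatial dependence in the main theorem.

\begin{theorem}\label{thm:comparison}
Let $A\subset C[0,1]$ be a Borel set with $\tau:=\Pb(W_1\in A)\in(0,1/8]$. Then
\[
\Big|\Pb\big(W_1\notin A,\dots,W_d\notin A\big)-(1-\tau)^d\Big|
\le 120\,\log(1/\tau)\sum_{h<i}|\rho_{h,i}|\,\tau^{2/(1+|\rho_{h,i}|)}.
\]
\end{theorem}

For $q\in(0,1]$ let $M_h=\max_{0\le t\le q}W_h(t)-\min_{0\le t\le q}W_h(t)$, and define
\begin{equation}\label{eq:ab}
a_d=\sqrt{\frac{2\log d}{q}},\qquad
b_d=\sqrt{2q\log d}-\frac{\sqrt q\,\big(\log\log d-\log\frac{16}{\pi}\big)}{2\sqrt{2\log d}}.
\end{equation}
We write $G$ for a random variable with $\Pb(G\le x)=\exp(-\exp(-x))$.

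\begin{corollary}\label{cor:ranges}
Suppose that the correlations, which may depend on $d$, satisfy $\max_{h\neq i}|\rho_{h,i}|\le\rho_+<1$, and that for some $0<\Delta<(1-\rho_+)/(1+\rho_+)$,
\[
\kappa_d:=\max_{|h-i|>d^\Delta}|\rho_{h,i}|=o(1/\log d).
\]
Then $a_d\big(\max_{h\le d}M_h-b_d\big)\convd G$ as $d\to\infty$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:ranges} contains Theorem~3.5 of \citet{GSHD}.
There $\kappa_d=0$ for large $d$, and the restriction on $\Delta$ can be written as $\Delta<(1-s)/(1+s)$ with $s=\rho_+(2-\rho_+^2)^{1/2}\ge\rho_+$.
\end{remark}

\subsection{The limit distribution of the detector}

For the detector, $a_d$ and $b_d$ are always taken with $q=T/(T+1)$.

\begin{theorem}\label{thm:main}
If $H_0$ and Assumptions \ref{ass:dim}--\ref{ass:space} hold, then
\[
a_d\big(\Tmd-b_d\big)\convd G\qquad\text{as } m,d\to\infty.
\]
\end{theorem}

\begin{remark}
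Let $\hatTmd$ be the statistic \eqref{eq:T} with estimators $\hat\sigma_h$ in place of $\sigma_h$, and suppose that $\max_{h\le d}|\hat\sigma_h-\sigma_h|=o_\Pb(1/\log d)$.
Theorem~\ref{thm:main} gives $a_d\Tmd=O_\Pb(\log d)$, and therefore
\[
a_d\big|\hatTmd-\Tmd\big|\le a_d\Tmd\,\max_{h\le d}|\sigma_h/\hat\sigma_h-1|=o_\Pb(1).
\]
Thus $\hatTmd$ has the same limit, which recovers Corollary~3.9 of \citet{GSHD} and the asymptotic level of their monitoring scheme.
\end{remark}

{\footnotesize
\setlength{\bibsep}{1pt}
}

\appendix

\section{Proofs of main results}\label{sec:proofs}

We write $x\lesssim y$ if $x\le Cy$ for all large $m$ and $d$, with $C$ independent of $m$, $d$ and all running indices.
For a vector or matrix $v$, the largest entry is $\max v$ and the largest absolute entry is $|v|_\infty$.
The standard normal tail is $\bar\Phi=1-\Phi$.

\subsection{Proof of Theorem \ref{thm:comparison}}

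By Lemma~\ref{lem:rep}, applied to each component separately,
\[
Y_h(t):=\Pb\big(W_h\in A\mid W_h(s),\,s\le t\big)=\tau+\int_0^tH_h\,dW_h,
\qquad \E\int_0^1H_h^2\,dt<\infty.
\]
Each $W_h$ remains a Brownian motion in the filtration of the whole vector, and $d\langle W_h,W_i\rangle=\rho_{h,i}\,dt$.
The stochastic integrals arising below have mean zero, because each integrand is some $H_h$ times a bounded process.

The product $\prod_h(1-Y_h)$ equals $(1-\tau)^d$ at time $0$ and $\ind\{W_1\notin A,\dots,W_d\notin A\}$ at time $1$.
By It\^o's formula its drift is $\sum_{h<i}\rho_{h,i}H_hH_i\prod_{j\ne h,i}(1-Y_j)$.
As $0\le Y_j\le1$, we obtain
\begin{equation}\label{eq:ito1}
\Big|\Pb\big(W_1\notin A,\dots,W_d\notin A\big)-(1-\tau)^d\Big|
\le\sum_{h<i}|\rho_{h,i}|\ \E\int_0^1|H_hH_i|\,dt.
\end{equation}

Now fix $h<i$ and put
\[
r=|\rho_{h,i}|,\qquad \delta=\frac1{\log(1/\tau)}\le\frac12,\qquad
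\lambda=\frac{1-\delta}{1+r}\in\Big[\frac14,1\Big).
\]
To stay away from zero, let $U_j=(Y_j+\tau)/2\in[\tau/2,1]$.
Then $U_j(0)=\tau$ and $dU_j=U_jR_j\,dW_j$ with $R_j=H_j/(2U_j)$.
By It\^o's formula, the drift of $(U_hU_i)^\lambda$ is
\[
\lambda(U_hU_i)^\lambda\Big(\lambda\rho_{h,i}R_hR_i-\frac{1-\lambda}2\,(R_h^2+R_i^2)\Big)
\le-\lambda\delta\,(U_hU_i)^\lambda|R_hR_i|
\le-\frac\delta{16}\,|H_hH_i|.
\]
The first inequality uses $R_h^2+R_i^2\ge2|R_hR_i|$ and $1-\lambda-\lambda r=\delta$.
The second uses $(U_hU_i)^\lambda\ge U_hU_i$ and $\lambda\ge1/4$.
Since $(U_hU_i)^\lambda$ starts at $\tau^{2\lambda}$ and is positive at time $1$, taking expectations gives
\[
\E\int_0^1|H_hH_i|\,dt\le\frac{16}\delta\,\tau^{2\lambda}
\le16\exp(2)\,\log(1/\tau)\,\tau^{2/(1+r)},
\]
where we used $\tau^{-\delta}=\exp(1)$.
Insert this in \eqref{eq:ito1} and note that $16\exp(2)<120$. \qed

\subsection{Proof of Corollary \ref{cor:ranges}}

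Fix $x\in\R$, and let $A$ be the set of paths whose range on $[0,q]$ exceeds $u=b_d+x/a_d$.
By \eqref{eq:ab}, the number $v=u/\sqrt q$ satisfies $v\sim\sqrt{2\log d}$ and
\[
\tfrac12v^2=\log d+x-\tfrac12\log\log d+\tfrac12\log\tfrac{16}\pi+o(1).
\]
In Lemma~\ref{lem:feller}, the terms with $k\ge2$ add up to $O(\exp(-2v^2))$. Hence
\[
\tau=\Pb(M_1>u)\sim8\bar\Phi(v)\sim\frac{8\exp(-v^2/2)}{\sqrt{2\pi}\,v}\sim\frac{\exp(-x)}d,
\]
and $(1-\tau)^d\to\Pb(G\le x)$.
At most $d^{1+\Delta}$ pairs $h<i$ satisfy $i-h\le d^\Delta$, and all other pairs have $|\rho_{h,i}|\le\kappa_d$.
Theorem~\ref{thm:comparison} therefore yields
\[
\Big|\Pb\Big(\max_{h\le d}M_h\le u\Big)-(1-\tau)^d\Big|
\lesssim d^{\,1+\Delta-2/(1+\rho_+)}\log d+d^{\,2\kappa_d}\,\kappa_d\log d.
\]
The first term tends to zero by the choice of $\Delta$, and the second because $\kappa_d\log d\to0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

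Under $H_0$ the means cancel in \eqref{eq:range}.
Dividing $e_{t,h}$ by $\sigma_h\ge c_\sigma$, we may assume $\sigma_h=1$, and we may take $\beta>0$.
For $\nu=(h,j,k)$ in the index set $I=\{1,\dots,d\}\times\{m,\dots,N\}^2$, put
\[
c_{t,\nu}=\sqrt m\,\Big(\frac{\ind\{t\le k\}}k-\frac{\ind\{t\le j\}}j\Big),
\qquad\text{so that}\quad |c_{t,\nu}|\le m^{-1/2},\quad \log|I|\lesssim\log m.
\]
For an array $x=(x_{t,h})$ and a set $J$ of times, let $V_J(x)\in\R^I$ have the coordinates $\sum_{t\in J}c_{t,\nu}x_{t,h}$.
Let $Z=(Z_{t,h})$ be a centered Gaussian array, independent of the data and independent over time, with $\Cov(Z_{t,h},Z_{t,i})=\rho_{h,i}$.
Choose
\[
n=\big\lceil m^{(p-2D-4)/(4p)}\big\rceil,\qquad L=\lceil\log^2m\rceil.
\]
Then $n\lesssim m^{1/4}$, and $n$ grows faster than every power of $L$.
Split $\{1,\dots,N\}$ into intervals $J_1,\dots,J_n$ of length at most $\lceil N/n\rceil$, and set $\eta_\ell=V_{J_\ell}(e)$ and $\zeta_\ell=V_{J_\ell}(Z)$.
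By \eqref{eq:range}, the detector and its Gaussian version are
\[
\Tmd=\max(\eta_1+\dots+\eta_n),\qquad \TmdZ:=\max(\zeta_1+\dots+\zeta_n).
\]
We establish three lemmas.
The first prepares the second, and the last two prove the theorem, since the functions $\psi$ in Lemma~\ref{lem:lindeberg} determine weak convergence.

\begin{lemma}[Independent blocks]\label{lem:blocks}
There are centered random vectors $\xi_1,\dots,\xi_n$ in $\R^I$, independent of each other and of $Z$, such that
\begin{enumerate}
\item[\rm(a)] $\big\|\,|\eta_\ell-\xi_\ell|_\infty\big\|_2\lesssim L/n^2$,
\item[\rm(b)] $|\Cov(\xi_\ell)-\Cov(\zeta_\ell)|_\infty\lesssim L/n^2$,
\item[\rm(c)] $\E|\xi_\ell|_\infty^3+\E|\zeta_\ell|_\infty^3\lesssim L^5/n^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Lindeberg replacement]\label{lem:lindeberg}
If $\psi:\R\to\R$ is bounded and has three bounded continuous derivatives, then
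\[
\E\,\psi\big(a_d(\Tmd-b_d)\big)-\E\,\psi\big(a_d(\TmdZ-b_d)\big)\to0.
\]
\end{lemma}

\begin{lemma}[Gaussian data]\label{lem:gauss}
We have $a_d\big(\TmdZ-b_d\big)\convd G$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Let $e_{t,h}^{(s)}=\E[e_{t,h}\mid\varepsilon_{t-s+1},\dots,\varepsilon_t]$ for $s\ge1$, and $e^{(0)}_{t,h}=0$.
Then
\[
e_{s,h}^{(s+1)}-e_{s,h}^{(s)}=\E[e_{s,h}-e'_{s,h}\mid\varepsilon_0,\dots,\varepsilon_s],
\]
so stationarity gives $\|e_{t,h}^{(s+1)}-e_{t,h}^{(s)}\|_p\le\vartheta_{s,h,p}$.
By martingale convergence, $e_{t,h}^{(s)}\to e_{t,h}$ almost surely.
Summing the increments, we find for all $s\ge0$
\begin{equation}\label{eq:decay}
\|e_{t,h}-e_{t,h}^{(s)}\|_p\lesssim\beta^s,\qquad
\|e_{t,h}\|_p\lesssim1,\qquad
|\phi_{\pm s,h,i}|\lesssim\beta^{s}.
\end{equation}
The second bound is the case $s=0$ of the first.
The third follows from the other two, because $e_{s,i}^{(s)}$ is independent of $e_{0,h}$.

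Put $K=\sqrt m/n^2$ and define
\[
\tilde e_{t,h}=Q_t\big(e_{t,h}\ind\{|e_{t,h}|\le K\}\big),
\qquad\text{where}\quad Q_tX=\E[X\mid\varepsilon_{t-L+1},\dots,\varepsilon_t]-\E[X].
\]
These variables are centered and bounded by $2K$.
As $Q_t$ is a contraction on $L_2$ and $Q_te_{t,h}=e_{t,h}^{(L)}$, the bounds \eqref{eq:decay} give $\|\tilde e_{t,h}\|_2\lesssim1$ and
\begin{equation}\label{eq:trunc}
\|e_{t,h}-\tilde e_{t,h}\|_2
\le\|e_{t,h}-e^{(L)}_{t,h}\|_2+\big\|e_{t,h}\ind\{|e_{t,h}|>K\}\big\|_2
\lesssim\beta^L+K^{1-p/2}\lesssim\frac1{n^2\sqrt{md}}.
\end{equation}
For the last step, note that $K^{1-p/2}=m^{1/2-p/4}n^{p-2}\lesssim m^{-(1+D)/2}n^{-2}$ by the choice of $n$, and that $\beta^L$ decays faster than every power of $m$.

Let $J'_\ell$ be $J_\ell$ without its first $L$ elements, and set $\xi_\ell=V_{J'_\ell}(\tilde e)$.
This vector is a function of $(\varepsilon_t)_{t\in J_\ell}$, which gives the required independence.

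\smallskip
(a) We have
\[
|\eta_\ell-\xi_\ell|_\infty\le\frac1{\sqrt m}\Big(2KL+\sum_{t=1}^N\max_{h\le d}|e_{t,h}-\tilde e_{t,h}|\Big).
\]
The claim follows from \eqref{eq:trunc} and the inequality $\|\max_{h\le d}|X_h|\|_2\le\sqrt d\,\max_{h\le d}\|X_h\|_2$.

\smallskip
(b) Fix $\nu,\nu'\in I$, with first entries $h,i$.
Write $c_t=c_{t,\nu}\ind\{t\in J_\ell\}$ and $c'_t=c_{t,\nu'}\ind\{t\in J_\ell\}$ for $t\in\Z$.
The sequence $c'$ is bounded by $m^{-1/2}$ and has at most four jumps, so $\sum_t|c'_{t+s}-c'_t|\lesssim|s|/\sqrt m$.
By \eqref{eq:decay},
\[
\big|\Cov(\eta_{\ell,\nu},\eta_{\ell,\nu'})-\Cov(\zeta_{\ell,\nu},\zeta_{\ell,\nu'})\big|
=\Big|\sum_{s\in\Z}\phi_{s,h,i}\sum_{t\in\Z}c_t\,(c'_{t+s}-c'_t)\Big|
\lesssim\frac1m\lesssim\frac1{n^2}.
\]
Since $\Var(\zeta_{\ell,\nu})=\sum_tc_t^2\lesssim1/n$, the coordinates of $\eta_\ell$ have bounded variances.
Part (a) and the Cauchy--Schwarz inequality now give $|\Cov(\xi_\ell)-\Cov(\eta_\ell)|_\infty\lesssim L/n^2$, and (b) follows.

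\smallskip
(c) Group the summands of $\sqrt n\,\xi_{\ell,\nu}$ by the residue of $t$ modulo $L$, so that $\sqrt n\,\xi_{\ell,\nu}=S_1+\dots+S_L$.
The terms within one group are independent, centered and bounded by $2K\sqrt{n/m}=2n^{-3/2}\le1$.
Moreover, $\Var(S_r)\lesssim n|J_\ell|/m\lesssim1$.
The inequality $\exp(y)\le1+y+y^2$ for $|y|\le1$ gives $\E\exp(\pm S_r)\le\exp(\Var(S_r))\lesssim1$, and by convexity
\[
\E\exp\big(\pm\sqrt n\,\xi_{\ell,\nu}/L\big)\le\frac1L\sum_{r=1}^L\E\exp(\pm S_r)\lesssim1.
\]
A union bound yields $\Pb\big(\sqrt n\,|\xi_\ell|_\infty/L>\log|I|+y\big)\lesssim\exp(-y)$ for $y\ge0$.
Consequently $\E|\xi_\ell|_\infty^3\lesssim(L\log m)^3/n^{3/2}\le L^5/n^{3/2}$.
The same exponential bound, and hence the same conclusion, holds for $\zeta_\ell$, whose coordinates are Gaussian with variances $\lesssim1/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lindeberg}]
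For $v\in\R^I$ let
\[
F(v)=\frac1L\log\sum_{\nu\in I}\exp(Lv_\nu),\qquad f(v)=\psi\big(a_d(F(v)-b_d)\big).
\]
We have $0\le a_d(F(v)-\max v)\le a_d\log|I|/L\to0$, because $a_d\lesssim\sqrt{\log m}$.
It is therefore enough to show that $\E f(\sum_\ell\eta_\ell)-\E f(\sum_\ell\zeta_\ell)\to0$.

The derivatives $w_\nu=\partial_\nu F$ form a probability vector, and $\partial_{\nu'}w_\nu=Lw_\nu(\ind\{\nu=\nu'\}-w_{\nu'})$.
Hence the absolute values of the partial derivatives of $F$ of order $1$, $2$ and $3$ sum to at most $1$, $2L$ and $6L^2$, respectively.
Since $a_d\lesssim L$, the chain rule gives
\begin{equation}\label{eq:deriv}
\sup_{v}\sum_{\nu_1,\dots,\nu_s\in I}|\partial_{\nu_1}\cdots\partial_{\nu_s}f(v)|\lesssim L^s,\qquad s=1,2,3.
\end{equation}
The case $s=1$ and Lemma~\ref{lem:blocks}(a) show that $|\E f(\sum_\ell\eta_\ell)-\E f(\sum_\ell\xi_\ell)|\lesssim L^2/n\to0$.

Next, exchange the blocks one at a time.
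With $B_\ell=\sum_{j<\ell}\xi_j+\sum_{j>\ell}\zeta_j$,
\[
\E f\Big(\sum_\ell\xi_\ell\Big)-\E f\Big(\sum_\ell\zeta_\ell\Big)
=\sum_{\ell=1}^n\E\big[f(B_\ell+\xi_\ell)-f(B_\ell+\zeta_\ell)\big].
\]
Expand $f$ to second order at $B_\ell$, which is independent of the centered vectors $\xi_\ell$ and $\zeta_\ell$.
The linear terms have mean zero.
By \eqref{eq:deriv} and Lemma~\ref{lem:blocks}(b),(c), the absolute value of the sum is
\[
\lesssim\sum_{\ell=1}^n\Big(L^2|\Cov(\xi_\ell)-\Cov(\zeta_\ell)|_\infty+L^3\big(\E|\xi_\ell|_\infty^3+\E|\zeta_\ell|_\infty^3\big)\Big)
\lesssim\frac{L^3}n+\frac{L^8}{\sqrt n}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
The scaled running means $\sqrt m\,k^{-1}\sum_{t=1}^kZ_{t,h}$ and $\sqrt m\,j^{-1}\sum_{t=1}^jZ_{t,i}$ have covariance $\rho_{h,i}\min\{m/k,m/j\}$.
We may thus realize $\TmdZ$ as
\[
\TmdZ=\max_{h\le d}\ \max_{m\le j,k\le N}\big(W_h(m/k)-W_h(m/j)\big),
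\]
where $(W_1,\dots,W_d)^\top$ is a Brownian motion with correlations $\rho_{h,i}$.
Let $\mathcal W_d$ be the largest of the ranges of $W_1,\dots,W_d$ on $[1-q,1]$.
By stationarity of increments, $\mathcal W_d$ has the law of $\max_{h\le d}M_h$.
Assumption~\ref{ass:space} gives $\kappa_d\log d\le\Delta^{-1}\sup_{k>d^\Delta}r_k\to0$ for every $\Delta\in(0,1)$.
Hence $a_d(\mathcal W_d-b_d)\convd G$ by Corollary~\ref{cor:ranges}.

For $m\le k\le N$, the points $m/k$ lie in $[1-q,1]$.
The intervals $[m/(k+1),m/k]$ cover this set and have length at most $1/m$.
By the reflection principle, the probability that $|W_h(t)-W_h(m/k)|$ exceeds $m^{-1/4}$ somewhere on such an interval is at most $4\bar\Phi(m^{1/4})$.
Therefore
\[
\Pb\big(|\mathcal W_d-\TmdZ|>2m^{-1/4}\big)\le4dN\,\bar\Phi(m^{1/4})\to0.
\]
Since $a_dm^{-1/4}\to0$, this proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

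\section{Technical auxiliary results}\label{sec:aux}

Both statements concern a one-dimensional standard Brownian motion $W$.
The first is It\^o's representation theorem [see Section~3.4 of \citet{KS1991}].

\begin{lemma}\label{lem:rep}
Let $(\mathcal F_t)$ be the augmented filtration of $W$, and let $X$ be square integrable and $\mathcal F_1$-measurable.
Then there is a progressively measurable process $H$ with $\E\int_0^1H^2\,dt<\infty$ and
$\E[X\mid\mathcal F_t]=\E[X]+\int_0^tH\,dW$ for $0\le t\le1$.
\end{lemma}

The second is the integrated form of the density found by \citet{Feller1951}.

\begin{lemma}\label{lem:feller}
For $q>0$ and $v>0$,
\[
\Pb\Big(\max_{0\le t\le q}W(t)-\min_{0\le t\le q}W(t)>v\sqrt q\Big)=8\sum_{k=1}^\infty(-1)^{k-1}k\,\bar\Phi(kv).
\]
\end{lemma}

\end{document}
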